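\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\B}{{\mathcal B^{0,\frac12}}}
\newcommand{\Bh}{{\mathcal B^{-\frac12,\frac12}_4}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\dvl}{\Delta^{\rm v}_\ell}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\Lap}{\Delta_{\rm h}}
\newcommand{\Lh}{\Lambda_{\rm h}}
\newcommand{\Ph}{\mathbb P_{\rm h}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\diveh}{\operatorname{div}_{\rm h}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[A short proof for the anisotropic Navier-Stokes system]
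{A short proof of global well-posedness for the $3$-D anisotropic
Navier-Stokes system with small vertical derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu, Paicu and Zhang \cite{LPZ} showed that the 3-D Navier-Stokes system with
only horizontal viscosity is globally well-posed for large data in the critical
space $\B$, as soon as $|D_\h|^{-1}\pa_3u_0$ is small enough in that space. We
give a short proof of their theorem, under a weaker smallness condition which
involves only three norms of the data. The solution is compared with a 2-D flow
with three components, depending on $x_3$ as a parameter. This flow is not
solenoidal, but its divergence is small, so that one integration by parts
disposes of the pressure. The argument uses neither paraproducts nor
time-weighted norms.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} Anisotropic Navier-Stokes system, large global
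solutions, critical spaces

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03

\section{Introduction}

This paper is concerned with large global solutions of the system
\begin{equation*}
(ANS)\quad\left\{\begin{array}{l}
\pa_tu+u\cdot\nabla u-\Lap u=-\nabla p,\qquad(t,x)\in\R^+\times\R^3,\\
\dive u=0,\\
u|_{t=0}=u_0.
\end{array}\right.
\end{equation*}
Here $u=(u^\h,u^3)$ is the velocity and $\Lap=\pa_1^2+\pa_2^2$. As usual,
$u\cdot\nabla u$ is read as $\dive(u\otimes u)$, and the pressure is
$p=(-\Delta)^{-1}\dive\dive(u\otimes u)$. The model comes from geophysics, where
the vertical turbulent viscosity is often negligible next to the horizontal one;
see \cite{CDGGbook}.

The Cauchy problem was first solved by Chemin, Desjardins, Gallagher and Grenier
\cite{CDGG} and Iftimie \cite{Iftimie}, for data with more than half a vertical
derivative in $L^2$. The norms which respect the scaling
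$u_0\mapsto\lambda u_0(\lambda\,\cdot)$ are built from the operators
$$
\Delta^\h_k=\varphi(2^{-k}|D_\h|),\qquad S^\h_k=\chi(2^{-k}|D_\h|),\qquad
\dvl=\varphi(2^{-\ell}|D_3|).
$$
As in \cite{BCD}, $\chi$ and $\varphi$ are smooth and even, they are supported in
$\{|\tau|\leq\frac43\}$ and $\{\frac34\leq|\tau|\leq\frac83\}$ respectively, and
$\chi(\tau)+\sum_{j\geq0}\varphi(2^{-j}\tau)=\sum_{j\in\Z}\varphi(2^{-j}\tau)=1$
for $\tau\neq0$.

\begin{defi}
The space $\B$ consists of the tempered distributions $a=\sum_\ell\dvl a$ with
$$
\|a\|_\B=\sum_{\ell\in\Z}2^{\frac\ell2}\|\dvl a\|_{L^2(\R^3)}<\infty.
$$
On this space we also use the weaker norm
$$
\|a\|_\Bh=\sum_{\ell\in\Z}2^{\frac\ell2}\Bigl(\Bigl(\sum_{k\geq\ell-1}2^{-k}
\|\Delta^\h_k\dvl a\|_{L^4_\h(L^2_\vv)}^2\Bigr)^{\frac12}
+\|S^\h_{\ell-1}\dvl a\|_{L^2}\Bigr).
$$
\end{defi}

The local theory in $\B$ is due to Paicu. It is the only result on $(ANS)$ that
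we shall use.

\begin{thm}[\cite{Paicu}]\label{thmlocal}
Let $u_0\in\B$ be solenoidal. For some $T>0$, $(ANS)$ has a solution
$u\in C([0,T];\B)$ such that
$$
\sum_{\ell\in\Z}2^{\frac\ell2}\bigl(\|\dvl u\|_{L^\infty(0,T;L^2)}
+\|\nh\dvl u\|_{L^2(0,T;L^2)}\bigr)<\infty.
$$
For any $T>0$, there is at most one solution with $u\in C([0,T];\B)$ and
$\nh u\in L^2(0,T;\B)$.
\end{thm}

Continuous dependence on the data, with a further proof of uniqueness, was
obtained recently in \cite{BLZ}. The solution is global if $u_0$ is small in
$\B$ \cite{Paicu}, or merely in $\Bh$ (Chemin and Zhang \cite{CZ}). By
\cite{PZ,Zhang}, it is enough that $u_0^\h$ be exponentially small in terms of
$u_0^3$.

Another source of large global solutions is the 2-D theory. For the system with
full viscosity, Chemin and Gallagher \cite{CG} treated data which vary slowly in
$x_3$, and Liu and Zhang \cite{LZ} treated data with $\pa_3u_0$ small. For
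$(ANS)$, Liu, Paicu and Zhang \cite[Theorem 1.2]{LPZ} proved global
well-posedness under the condition
\begin{equation}\label{smallLPZ}
\|\Lh^{-1}\pa_3u_0\|_\B\exp\Bigl(L\bigl(1+\|u_0^3\|_\Bh^4\bigr)
\exp\bigl(M\mathfrak A_N^4\bigr)\Bigr)\leq\e_0,
\end{equation}
where $\Lh=|D_\h|$ and
$$
\mathfrak A_N=N^{\frac12}\|a\|_\B\exp\bigl(C\|a\|_\B^2\bigr)
+\|a_N\|_\B\exp\Bigl(N^2\exp\bigl(C\|a\|_\B^2\bigr)\Bigr).
$$
In this formula $a$ is $u_0^\h$, or its 2-D Leray projection
$\Ph u_0^\h=u_0^\h-\nh\Lap^{-1}\diveh u_0^\h$; we shall cover both readings. The
function $a_N$ is the part of $a$ with $|\xi_3|\notin\,]1/N,N[$, and in
\cite{LPZ} the integer $N$ is taken large enough to make $a_N$ small.

Our purpose is to give a short proof of that theorem, in the following stronger
form.

\begin{thm}\label{thmmain}
There are universal constants $L_0,M_0>0$ with the following property. Let
$u_0\in\B$ be solenoidal, with $\Lh^{-1}\pa_3u_0\in\B$ and
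\begin{equation}\label{small}
\|\Lh^{-1}\pa_3u_0\|_\B\exp\Bigl(L_0\bigl(1+\|u_0^3\|_\Bh^4\bigr)
\exp\bigl(M_0\|\Ph u_0^\h\|_\B^2\bigr)\Bigr)\leq1.
\end{equation}
Then $(ANS)$ has a unique global solution such that $u\in C([0,\infty[\,;\B)$
and $\nh u\in L^2(\R^+;\B)$.
\end{thm}

\begin{col}[Theorem 1.2 of \cite{LPZ}]\label{colLPZ}
There are universal constants $L,M,\e_0>0$ such that, if $u_0\in\B$ is
solenoidal and satisfies \eqref{smallLPZ} for some $N\geq1$, then $(ANS)$ has a
unique global solution of the form
$$
u=\mathfrak v+e^{t\Lap}(0,0,u^3_{0,\h\h}),\qquad
u^3_{0,\h\h}=\sum_{k\geq\ell-1}\Delta^\h_k\dvl u^3_0,
$$
with $\mathfrak v\in C([0,\infty[\,;\B)$ and $\nh\mathfrak v\in L^2(\R^+;\B)$.
\end{col}

\begin{rmk}\rm
Some comments on the statement and on the method follow.
\begin{itemize}
\item[(a)] Condition \eqref{small} contains no frequency cut-off, and it has at
least one exponential fewer than \eqref{smallLPZ}. Since
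$\|a\|_\B^2\lesssim\|a\|_{L^2}\|\pa_3a\|_{L^2}$, Theorem \ref{thmmain} also
contains Corollary 1.1 of \cite{LPZ}.

\item[(b)] The only earlier proof of Corollary \ref{colLPZ} that we know is that
of \cite{LPZ}. It subtracts from $u$ a horizontal 2-D flow, which leaves a
remainder with a large third component. This leads to two coupled energy
estimates in time-weighted norms, and the pressure has to be expanded term by
term in each of them. Here the whole remainder is small. One energy estimate
controls it, and the 3-D pressure only has to be bounded. What makes this
possible is that our approximate solution is not required to be solenoidal.

\item[(c)] Several ingredients are borrowed. The use of 2-D flows with a
parameter comes from \cite{CG,LZ,LPZ}, and the idea of estimating
$\Lh^{-1}\pa_3$ of such a flow in $\B$ from \cite{LPZ}. Bahouri, Chemin and
Gallagher \cite[Section 4]{BCG} derive the vertical regularity of these flows
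from 2-D stability, as we do. Treating $u^3\pa_3$ by a commutator and
$\pa_3u^3=-\diveh u^\h$ goes back to \cite{CDGG,Paicu}, and splitting off the
heat flow of the data to \cite{CZ}. The subdivision of the time axis is as in
\cite{GIP}. The closest scheme to ours is that of Gallagher and Yotopoulos
\cite{GY}, who study $(ANS)$ for smoother, slowly varying, horizontally periodic
data. They also subdivide time, and their approximate solution is \eqref{eqU}
below plus a corrector which makes it solenoidal.
\end{itemize}
\end{rmk}

\noindent{\bf Notations:} We write $a\lesssim b$ for $a\leq Cb$, where $C$ is a
universal constant that may change from line to line, and $[A;B]=AB-BA$. The
indices $\h$ and $\vv$ refer to $x_\h=(x_1,x_2)$ and to $x_3$. We set
$\tau_yf=f(\cdot,x_3+y)$, $\delta_yf=\tau_yf-f$ and
$\diveh(a^\h\otimes b)=\pa_1(a^1b)+\pa_2(a^2b)$. Finally, $C_0(\R_\vv)$ denotes
the continuous functions of $x_3$ which vanish at infinity.

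\section{Littlewood-Paley theory}

Let $I\subset\R^+$ be an interval. We abbreviate
$L^r(I\times\R^2_\h;L^q(\R_\vv))$ to $L^r(L^q_\vv)$, and we set
$\|f\|_E=\|f\|_{L^\infty(I;L^2)}+\|\nh f\|_{L^2(I;L^2)}$.

\begin{defi}
For $1<r<\infty$, consider the Chemin-Lerner type norms
$$
\|f\|_{Y^r(I)}=\sum_{\ell\in\Z}2^{\frac\ell2}\|\dvl f\|_{L^r(L^2_\vv)},\qquad
\|f\|_{X(I)}=\sum_{\ell\in\Z}2^{\frac\ell2}\|\dvl f\|_E.
$$
The space $Y^r(I)$ consists of the $f=\sum_\ell\dvl f$ for which the first norm
is finite, and $X(I)$ of the $f\in C(I;\B)$ for which the second is finite. We
omit $I$ when it is clear from the context.
\end{defi}

By Bernstein's inequality in $x_3$, we have the continuous embeddings
\begin{equation}\label{emb}
\begin{gathered}
\B\subset C_0(\R_\vv;L^2_\h),\\
Y^r\subset L^r(I\times\R^2;C_0(\R_\vv))\subset C_0(\R_\vv;L^r(I\times\R^2)).
\end{gathered}
\end{equation}
Conversely, $f=\sum_\ell\dvl f$ holds for every $C_0$ function of $x_3$ with
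values in a Banach space. Minkowski's inequality and the 2-D inequality
$\|a\|_{L^4_\h}^2\lesssim\|a\|_{L^2_\h}\|\nh a\|_{L^2_\h}$ give
\begin{equation}\label{lady}
\|f\|_{L^4(L^2_\vv)}\lesssim\|f\|_E,\qquad\mbox{hence}\qquad
\|f\|_{Y^4}+\|\nh f\|_{Y^2}\lesssim\|f\|_X.
\end{equation}
Bounded Fourier multipliers act on $\B$ and on $Y^2$, by Plancherel's theorem.
The horizontal Riesz transforms act on every $Y^r$, because a bounded operator
on $L^r(\R^2)$ extends to Hilbert-valued functions (Marcinkiewicz-Zygmund).

The next two lemmas are classical in nature (compare \cite[Chapter 2]{BCD} and
\cite{CZ}). Their proofs are in Appendix \ref{app}.

\begin{lem}\label{lemdiff}
Let $Z$ be $L^r(L^2_\vv)$, or $L^2(\R_\vv;\cE)$ for a Banach space $\cE$. If
$f=\sum_\ell\dvl f$, then
\begin{equation}\label{diff}
\sum_{\ell\in\Z}2^{\frac\ell2}\|\dvl f\|_Z\sim
\int_\R\|\delta_yf\|_Z\,\frac{dy}{|y|^{3/2}}.
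\end{equation}
Moreover,
\begin{equation}\label{prod}
\|fg\|_{Y^2}\lesssim\|f\|_{Y^4}\|g\|_{Y^4}\qquad\mbox{and}\qquad
\|fg\|_{Y^{4/3}}\lesssim\|f\|_{Y^4}\|g\|_{Y^2}.
\end{equation}
\end{lem}

\begin{lem}\label{lemheat}
If $a\in\B$, then $e^{t\Lap}a\in X(\R^+)$ and
$\|e^{t\Lap}a\|_{Y^4(\R^+)}\lesssim\|a\|_\Bh$.
\end{lem}

We now prove a linear energy estimate for vector fields which need not be
solenoidal. The product $b\,\pa_3z$ is understood as $\pa_3(bz)-z\,\pa_3b$.

\begin{lem}\label{lemenergy}
Let $I=[s,t]$, and let the vector field $z\in X(I)$ solve
$$
\pa_tz+b\,\pa_3z-\Lap z+\nabla q=F+\diveh G,
$$
where $b\in Y^4$, $F\in Y^{4/3}$ and $\pa_3b,\,G,\,q,\,\dive z\in Y^2$. Then
$$
\|z\|_X\lesssim\|z(s)\|_\B+\|F\|_{Y^{4/3}}+\|G\|_{Y^2}
+\|\pa_3b\|_{Y^2}\|z\|_X+\|q\|_{Y^2}^{\frac12}\|\dive z\|_{Y^2}^{\frac12}.
$$
If $q=0$, the last term and the assumption on $\dive z$ are omitted.
\end{lem}

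\begin{proof}
Write $z_\ell=\dvl z$, and likewise for $q,F,G$. Then
\begin{equation}\label{block}
\pa_tz_\ell+\bigl(b\,\pa_3z_\ell+\tfrac12z_\ell\,\pa_3b\bigr)-\Lap z_\ell
+\nabla q_\ell=F_\ell+R_\ell+\diveh G_\ell,
\end{equation}
where $R_\ell=\frac12z_\ell\,\pa_3b-\sum_j[\dvl;b]\pa_3z_j$. Let
$\kappa_\ell=2^\ell\kappa(2^\ell\cdot)$ be the kernel of $\dvl$. For functions of
$x_3$ alone, an integration by parts gives
\begin{align*}
[\dvl;b]g'(x_3)&=\int\kappa_\ell(x_3-y)\bigl(b(y)-b(x_3)\bigr)g'(y)\,dy\\
&=\int\Bigl(\kappa_\ell'(x_3-y)\bigl(b(y)-b(x_3)\bigr)
-\kappa_\ell(x_3-y)b'(y)\Bigr)g(y)\,dy.
\end{align*}
By Young's inequality, these two formulas yield
$$
\|[\dvl;b]g'\|_{L^2}\lesssim\|b'\|_{L^\infty}
\min\bigl(2^{-\ell}\|g'\|_{L^2},\|g\|_{L^2}\bigr).
$$
We take $g=z_j$, and use Bernstein's inequality in $x_3$ and H\"older's
inequality in the other variables. As
$\sum_\ell2^{\ell/2}\min(2^{j-\ell},1)\lesssim2^{j/2}$, we obtain from
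\eqref{emb} and \eqref{lady} that
\begin{equation}\label{comm}
\begin{split}
\sum_\ell2^{\frac\ell2}\|R_\ell\|_{L^{4/3}(L^2_\vv)}
&\lesssim\|\pa_3b\|_{L^2(L^\infty_\vv)}\sum_{j,\ell}2^{\frac\ell2}
\min(2^{j-\ell},1)\|z_j\|_{L^4(L^2_\vv)}\\
&\lesssim\|\pa_3b\|_{Y^2}\|z\|_X.
\end{split}
\end{equation}

We may test \eqref{block} against $z_\ell$, since $z_\ell$ lies in
$L^2(I;H^1(\R^3))\cap L^4(L^2_\vv)$ and every term of \eqref{block} lies in the
dual space. The bracket contributes $\frac12\int\pa_3(b|z_\ell|^2)\,dx=0$, and
the pressure contributes $-\int q_\ell\dive z_\ell\,dx$. Hence, by \eqref{lady},
\begin{align*}
\|z_\ell\|_E^2\lesssim{}&\|z_\ell(s)\|_{L^2}^2
+\bigl(\|F_\ell+R_\ell\|_{L^{4/3}(L^2_\vv)}+\|G_\ell\|_{L^2(L^2_\vv)}\bigr)
\|z_\ell\|_E\\
&+\|q_\ell\|_{L^2(L^2_\vv)}\|\dive z_\ell\|_{L^2(L^2_\vv)}.
\end{align*}
Absorb the factor $\|z_\ell\|_E$, take square roots, multiply by $2^{\ell/2}$
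and sum over $\ell$. The lemma follows from \eqref{comm} and, for the last term,
the Cauchy-Schwarz inequality.
\end{proof}

In particular, by approximation with smooth data, the solution of
$\pa_tz-\Lap z=F$ belongs to $X(I)$ whenever $z(s)\in\B$ and $F\in Y^{4/3}(I)$.

The last lemma plays the role of Gronwall's inequality.

\begin{lem}\label{lemGronwall}
Let $z\in X([0,T])$, $U\in Y^4([0,T])$, $K\geq1+\|U\|_{Y^4([0,T])}$, $A\geq1$
and $\rho\geq0$. Assume that for every $I=[s,t]\subset[0,T]$,
$$
\|z\|_{X(I)}\leq A\bigl(\|z(s)\|_\B+\rho+\|U\|_{Y^4(I)}\|z\|_{X(I)}\bigr).
$$
Then $\|z\|_{X([0,T])}\leq(\|z(0)\|_\B+\rho)\,e^{C_AK^4}$, where $C_A$ depends
only on $A$.
\end{lem}

\begin{proof}
By dominated convergence, $\|U\|_{Y^4([s,t])}$ is continuous in $t$. So we can
cut $[0,T]$ into consecutive intervals $I_1,I_2,\dots$ with
$\|U\|_{Y^4(I_j)}\leq\frac1{2A}$, and with equality except on the last one. By
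Minkowski's inequality,
$$
\Bigl(\sum_j\|U\|_{Y^4(I_j)}^4\Bigr)^{\frac14}\leq\sum_\ell2^{\frac\ell2}
\Bigl(\sum_j\|\dvl U\|_{L^4(I_j\times\R^2;L^2_\vv)}^4\Bigr)^{\frac14}\leq K,
$$
so there are at most $1+(2AK)^4$ intervals. Set $m_0=\|z(0)\|_\B+\rho$ and
$m_j=\|z\|_{X(I_1\cup\dots\cup I_j)}+\rho$. The assumption gives
$\|z\|_{X(I_j)}\leq2Am_{j-1}$. Hence $m_j\leq(1+2A)m_{j-1}$, and we conclude by
iteration.
\end{proof}

\section{Structure of the proof}

From now on we set
$$
\e=\|\Lh^{-1}\pa_3u_0\|_\B,\qquad\alpha=\|\Ph u_0^\h\|_\B,\qquad
\beta=\|u_0^3\|_\Bh.
$$
The approximate solution $U=(U^\h,U^3)$ is obtained by deleting every $\pa_3$
from $(ANS)$:
\begin{equation}\label{eqU}
\left\{\begin{array}{l}
\pa_tU+U^\h\cdot\nh U-\Lap U=-(\nh P,0),\\
\diveh U^\h=0,\\
U|_{t=0}=(\Ph u_0^\h,u_0^3),
\end{array}\right.
\end{equation}
with $P=(-\Lap)^{-1}\diveh\diveh(U^\h\otimes U^\h)$. On each horizontal plane,
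$U^\h$ solves the 2-D Navier-Stokes system and $U^3$ is a passive scalar.

\begin{prop}\label{propU}
System \eqref{eqU} has a solution $U\in X(\R^+)$ such that
\begin{equation}\label{estK}
K:=1+\|U\|_{Y^4(\R^+)}\leq C(1+\beta)e^{C\alpha^2}
\end{equation}
and
\begin{equation}\label{estd3U}
\|\pa_3U\|_{Y^2(\R^+)}\leq\e\,e^{CK^4}.
\end{equation}
\end{prop}

The divergence $\dive U=\pa_3U^3$ does not vanish. One could cancel it by adding
$-\nh\Lap^{-1}\pa_3U^3$ to $U^\h$, but the error would then contain
$\pa_3^2U^3$, which our assumptions do not control. We leave $U$ as it is,
because Lemma \ref{lemenergy} only requires the divergence to be small.

Let $v=u-U$. Since $\dive u_0=0$, we have
$v(0)=(\nh\Lh^{-2}\pa_3u_0^3,0)$, so that $\|v(0)\|_\B\leq\e$. Therefore
\begin{equation}\label{sigma}
\sigma:=\|v(0)\|_\B+\|\pa_3U\|_{Y^2(\R^+)}\leq2\e\,e^{CK^4}.
\end{equation}

\begin{prop}\label{propv}
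There are universal constants $c_1\in\,]0,1]$ and $C_1>0$ with the following
property. If $u\in X([0,T])$ solves $(ANS)$, if $\sigma\leq1$ and if
$\|v\|_{X([0,T])}\leq c_1$, then
$$
\|v\|_{X([0,T])}\leq\sigma^{\frac12}e^{C_1K^4}.
$$
\end{prop}

These propositions are proved in Sections \ref{secU} and \ref{secv}. We first
deduce the main results from them.

\begin{proof}[Proof of Theorem \ref{thmmain}]
By \eqref{estK}, we can fix $M_0$ so that $K^4\leq C(1+\beta^4)e^{M_0\alpha^2}$.
Then \eqref{small} gives $\e\leq e^{-L_0K^4/C}$. Since $K\geq1$, it follows from
\eqref{sigma} that, for a large universal $L_0$,
$$
\sigma^{\frac12}e^{C_1K^4}\leq c_1/2.
$$
In particular, $\|v(0)\|_\B\leq\sigma\leq c_1/2$.

Let $u$ be the solution given by Theorem \ref{thmlocal}, and let $T^*$ be the
supremum of the times $T$ for which it extends to a solution in $X([0,T])$. The
function $T\mapsto\|v\|_{X([0,T])}$ is continuous on $[0,T^*[$ by dominated
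convergence, and it equals $\|v(0)\|_\B$ at $T=0$. By Proposition \ref{propv},
it takes no value in $]c_1/2,c_1]$. So it stays at most $c_1/2$, and
$u=U+v\in X([0,T^*[)$.

Suppose that $T^*<\infty$. By \eqref{prod}, $u\otimes u$ and $p$ belong to
$Y^2([0,T^*[)$. Thus $\dvl u\in L^2(0,T^*;H^1)$ and
$\pa_t\dvl u\in L^2(0,T^*;H^{-1})$, so that $\dvl u\in C([0,T^*];L^2)$ for each
$\ell$. Summing over $\ell$, we get $u\in X([0,T^*])$. Theorem \ref{thmlocal},
applied to $u(T^*)$, then extends $u$ beyond $T^*$, which is a contradiction.

Hence $u\in X(\R^+)$, and Minkowski's inequality gives $\nh u\in L^2(\R^+;\B)$.
Uniqueness follows from Theorem \ref{thmlocal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{colLPZ}]
For $N\geq1$ and for either choice of $a$, we have
$\mathfrak A_N\geq\|a\|_\B\geq\alpha$, so $\alpha^2\leq1+\mathfrak A_N^4$.
Therefore \eqref{smallLPZ} with $L=L_0e^{M_0}$, $M=M_0$ and $\e_0=1$ implies
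\eqref{small}. The map $u_0^3\mapsto u^3_{0,\h\h}$ is a bounded Fourier
multiplier, so $e^{t\Lap}u^3_{0,\h\h}\in X(\R^+)$ by Lemma \ref{lemheat}. Thus
$\mathfrak v$ has the stated regularity if and only if $u$ has it, and Theorem
\ref{thmmain} gives both existence and uniqueness.
\end{proof}

\section{Estimates of the 2-D solution $U$}\label{secU}

In this section $I=\R^+$ unless stated otherwise. Let
$\cE\subset L^4(\R^+\times\R^2)$ be the 2-D energy space, that is, the space of
$f\in C_b(\R^+;L^2(\R^2))$ with
$$
\|f\|_\cE=\|f\|_{L^\infty(\R^+;L^2(\R^2))}+\|\nh f\|_{L^2(\R^+\times\R^2)}<\infty.
$$
We use two textbook facts (see for instance \cite{CDGGbook,Temam}).
\begin{itemize}
\item[(i)] For solenoidal $V_0\in L^2(\R^2)$, the 2-D Navier-Stokes system has a
unique solution $V\in\cE$, and $\|V\|_\cE\leq2\|V_0\|_{L^2}$.
\item[(ii)] For solenoidal $V\in\cE$ and $g\in L^2(\R^+\times\R^2)$, the linear
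problem
$$
\pa_tw+\diveh(wV)-\Lap w=-\diveh g,\qquad w|_{t=0}=0,
$$
has a unique solution $w\in\cE$. The drift does not appear in the energy
identity, so $\|w\|_\cE\leq2\|g\|_{L^2}$.
\end{itemize}
For $f\in C_0(\R_\vv;\cE)$, we set
$$
[f]=\int_\R\|\delta_yf\|_{L^2(\R_\vv;\cE)}\,\frac{dy}{|y|^{3/2}}.
$$
The space $L^2(\R_\vv;\cE)$ embeds in $C_b(\R^+;L^2(\R^3))$, and its norm
controls $\|\cdot\|_E$. So \eqref{diff} shows that
\begin{equation}\label{slice}
[f]<\infty\quad\Longrightarrow\quad f\in X\ \mbox{ and }\ \|f\|_X\lesssim[f].
\end{equation}

\begin{proof}[Proof of Proposition \ref{propU}]
We treat $U^\h$, $U^3$ and $\pa_3U$ in turn.

\smallskip
\noindent$\bullet$ \underline{The estimate of $U^\h$.}
We define $U^\h$ by (i) on each plane. By \eqref{emb},
$\|U^\h(\cdot,x_3)\|_\cE$ is at most $C\alpha$, and it tends to $0$ as
$|x_3|\to\infty$. For fixed $x_3$ and $y$, the function $W=\delta_yU^\h$ is the
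difference of two 2-D solutions, so
\begin{align*}
\frac12\frac d{dt}\|W\|_{L^2_\h}^2+\|\nh W\|_{L^2_\h}^2
&=-\int_{\R^2}(W\cdot\nh U^\h)\cdot W\,dx_\h\\
&\leq\frac12\|\nh W\|_{L^2_\h}^2+C\|\nh U^\h\|_{L^2_\h}^2\|W\|_{L^2_\h}^2.
\end{align*}
Gronwall's inequality gives, on each plane,
$$
\|\delta_yU^\h\|_\cE\lesssim e^{C\alpha^2}\|\delta_y\Ph u_0^\h\|_{L^2_\h}.
$$
In particular $U^\h\in C_0(\R_\vv;\cE)$. We take the $L^2$ norm in $x_3$ and
integrate against $|y|^{-3/2}dy$. By \eqref{diff} and \eqref{slice},
\begin{equation}\label{estUh}
\|U^\h\|_X\lesssim[U^\h]\lesssim\alpha\,e^{C\alpha^2}.
\end{equation}

\smallskip
\noindent$\bullet$ \underline{The estimate of $U^3$.}
Let $g=U^\h\,e^{t\Lap}u_0^3$. By \eqref{lady}, \eqref{prod} and Lemma
\ref{lemheat}, we have $\|g\|_{Y^2}\lesssim\beta\,[U^\h]$. We define $w$ on each
plane by (ii), with $V=U^\h$. Then $U^3=e^{t\Lap}u_0^3+w$ solves the third
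equation of \eqref{eqU}. By (ii) and \eqref{emb}, $\|w(\cdot,x_3)\|_\cE$ is at
most $C\|g\|_{Y^2}$, and it tends to $0$ as $|x_3|\to\infty$.

The difference $\delta_yw$ solves the same problem as $w$, with $g$ replaced by
$\delta_yg+(\tau_yw)\,\delta_yU^\h$. Since $\cE\subset L^4$, we get from (ii)
that, on each plane,
$$
\|\delta_yw\|_\cE\lesssim\|\delta_yg\|_{L^2(\R^+\times\R^2)}
+\|g\|_{Y^2}\|\delta_yU^\h\|_\cE.
$$
As before, it follows that $w\in C_0(\R_\vv;\cE)$ and that
$$
\|w\|_X\lesssim[w]\lesssim\bigl(1+[U^\h]\bigr)\|g\|_{Y^2}
\lesssim\beta\,e^{C\alpha^2}.
$$
Together with \eqref{estUh}, \eqref{lady} and Lemma \ref{lemheat}, this proves
that $U\in X(\R^+)$ and that \eqref{estK} holds.

\smallskip
\noindent$\bullet$ \underline{The estimate of $\pa_3U$.}
We use the difference quotients $d_y=y^{-1}\delta_y$, so that all norms are
known to be finite. Fix $y\neq0$ and $T<\infty$, and set
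$\mathbb Qf=(\Ph f^\h,f^3)$. By \eqref{eqU},
$$
(\pa_t-\Lap)\,d_yU=-\mathbb Q\diveh H\qquad\mbox{with}\qquad
H=d_yU^\h\otimes\tau_yU+U^\h\otimes d_yU.
$$
Since $X([0,T])\subset Y^2([0,T])$, \eqref{prod} shows that
$H\in Y^{4/3}([0,T])$. The operator $\mathbb Q\Lh^{-1}\diveh$ is made of
horizontal Riesz transforms. Hence the problem
$$
(\pa_t-\Lap)z=-\mathbb Q\Lh^{-1}\diveh H,\qquad
z(0)=\int_0^1\tau_{\theta y}\mathbb Q\Lh^{-1}\pa_3u_0\,d\theta,
$$
has a solution $z\in X([0,T])$, and $\|z(0)\|_\B\leq\e$. The functions $\Lh z$
and $d_yU$ solve the same heat equation with the same data, so they coincide.
Thus $\|d_yU\|_{Y^2(I)}\leq\|z\|_{X(I)}$ for every $I=[s,t]\subset[0,T]$. Lemma
\ref{lemenergy} and \eqref{prod} then give
$$
\|z\|_{X(I)}\lesssim\|z(s)\|_\B+\|H\|_{Y^{4/3}(I)}
\lesssim\|z(s)\|_\B+\|U\|_{Y^4(I)}\|z\|_{X(I)}.
$$
By Lemma \ref{lemGronwall}, $\|d_yU\|_{Y^2([0,T])}\leq\e\,e^{CK^4}$, uniformly
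in $y$ and $T$. For each $\ell$, $d_y\dvl U$ tends to $\pa_3\dvl U$ in
$L^2([0,T]\times\R^3)$ as $y\to0$. Letting $y\to0$ and then $T\to\infty$, we
obtain \eqref{estd3U} from Fatou's lemma.
\end{proof}

\section{The estimate of the remainder $v$}\label{secv}

\begin{proof}[Proof of Proposition \ref{propv}]
We subtract \eqref{eqU} from $(ANS)$, and use the identities
\begin{align*}
u\cdot\nabla u-U^\h\cdot\nh U&=u^3\pa_3v+u^\h\cdot\nh v+v^\h\cdot\nh U+u^3\pa_3U,\\
v^\h\cdot\nh U&=\diveh(v^\h\otimes U)-U\diveh v^\h.
\end{align*}
This gives
\begin{equation}\label{eqv}
\pa_tv+u^3\pa_3v-\Lap v+\nabla(p-P)=F+\diveh G,
\end{equation}
where
$$
F=-u^\h\cdot\nh v+U\diveh v^\h-u^3\pa_3U-(0,0,\pa_3P),\qquad G=-v^\h\otimes U.
$$
All norms below are taken on an arbitrary interval $I=[s,t]\subset[0,T]$. Since
$\|v\|_X\leq1$, \eqref{lady} gives
$\|u\|_{Y^4}\lesssim\|U\|_{Y^4}+\|v\|_X\lesssim K$.

From $\dive u=0$ and $\diveh U^\h=0$ we get $\pa_3u^3=-\diveh v^\h$ and
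$\dive v=-\pa_3U^3$. Therefore
$$
\|\pa_3u^3\|_{Y^2}\lesssim\|v\|_X\qquad\mbox{and}\qquad
\|\dive v\|_{Y^2}\leq\sigma.
$$
The formulas for $p$ and $P$, together with \eqref{prod}, give
$$
\|p-P\|_{Y^2}\lesssim\|u\|_{Y^4}^2+\|U\|_{Y^4}^2\lesssim K^2,\qquad
\|\pa_3P\|_{Y^{4/3}}\lesssim\|U\|_{Y^4}\|\pa_3U\|_{Y^2}\leq K\sigma.
$$
By \eqref{prod} and \eqref{lady} once more,
$$
\|F\|_{Y^{4/3}}+\|G\|_{Y^2}\lesssim\bigl(\|U\|_{Y^4}+\|v\|_X\bigr)\|v\|_X+K\sigma.
$$
We apply Lemma \ref{lemenergy} to \eqref{eqv}, with $b=u^3$ and $q=p-P$. As
$\sigma\leq1$, we find a universal constant $C_2\geq1$ such that
$$
\|v\|_{X(I)}\leq C_2\Bigl(\|v(s)\|_\B+K\sigma^{\frac12}
+\|U\|_{Y^4(I)}\|v\|_{X(I)}+\|v\|_{X(I)}^2\Bigr).
$$
With $c_1=1/(2C_2)$, the last term is absorbed by the left-hand side. Lemma
\ref{lemGronwall}, with $A=2C_2$ and $\rho=K\sigma^{1/2}$, now yields
\[
\|v\|_{X([0,T])}\leq\bigl(\sigma+K\sigma^{\frac12}\bigr)e^{CK^4}
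\leq\sigma^{\frac12}e^{C_1K^4}.\qedhere
\]
\end{proof}

\appendix

\section{The proof of Lemmas \ref{lemdiff} and \ref{lemheat}}\label{app}

\begin{proof}[Proof of Lemma \ref{lemdiff}]
By Bernstein's inequality,
$\|\delta_y\dvl f\|_Z\lesssim\min(1,2^\ell|y|)\|\dvl f\|_Z$. Since
$\int\min(1,2^\ell|y|)|y|^{-3/2}dy=8\cdot2^{\ell/2}$, the sum in \eqref{diff}
controls the integral. Conversely, the kernel $\kappa$ is an even Schwartz
function with mean zero, so
$$
\dvl f=\int_\R\kappa_\ell(y)\,\delta_yf\,dy\qquad\mbox{and}\qquad
\sum_\ell2^{\frac\ell2}|\kappa_\ell(y)|\lesssim|y|^{-\frac32}.
$$
Thus the integral controls the sum, and \eqref{diff} is proved.

Let $f\in Y^4$ and $g\in Y^m$ with $m\in\{2,4\}$, and let
$\frac1r=\frac14+\frac1m$. By \eqref{emb}, $fg\in C_0(\R_\vv;L^r(I\times\R^2))$,
so \eqref{diff} applies to $fg$. From
$\delta_y(fg)=(\delta_yf)\,\tau_yg+f\,\delta_yg$ we get
$$
\|\delta_y(fg)\|_{L^r(L^2_\vv)}\leq
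\|\delta_yf\|_{L^4(L^2_\vv)}\|g\|_{L^m(L^\infty_\vv)}
+\|f\|_{L^4(L^\infty_\vv)}\|\delta_yg\|_{L^m(L^2_\vv)}.
$$
Integrating against $|y|^{-3/2}dy$ and using \eqref{emb}, we obtain
\eqref{prod}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemheat}]
The energy identity gives $\|e^{t\Lap}f\|_E\leq2\|f\|_{L^2}$, which proves the
first assertion. Now fix $\ell$ and write
$$
\dvl a=S^\h_{\ell-1}\dvl a+\sum_{k\geq\ell-1}\Delta^\h_k\dvl a.
$$
By \eqref{lady}, the heat flow of the first term is bounded in $L^4(L^2_\vv)$ by
$C\|S^\h_{\ell-1}\dvl a\|_{L^2}$. On the range of $\Delta^\h_k$, the operator
$e^{t\Lap}$ is a convolution in $x_\h$ with a kernel whose $L^1$ norm is at most
$Ce^{-c4^kt}$ (see \cite[Lemma 2.4]{BCD}). Set
$\gamma_k=2^{-k/2}\|\Delta^\h_k\dvl a\|_{L^4_\h(L^2_\vv)}$. With all sums taken
over $j,k\geq\ell-1$, we find
\begin{align*}
\Bigl\|\sum_ke^{t\Lap}\Delta^\h_k\dvl a\Bigr\|_{L^4(L^2_\vv)}^2
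&\lesssim\Bigl\|\sum_{j,k}\gamma_j\gamma_k\,2^{\frac{j+k}2}
e^{-c(4^j+4^k)t}\Bigr\|_{L^2(\R^+)}\\
&\lesssim\sum_{j,k}2^{-\frac{|j-k|}2}\gamma_j\gamma_k\lesssim\sum_k\gamma_k^2.
\end{align*}
It remains to take square roots, multiply by $2^{\ell/2}$ and sum over $\ell$.
\end{proof}

\end{document}
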